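\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathsf{CH}}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\EP}{\mathsf{EP}}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\rs}{{\restriction}}
\newcommand{\Cl}{\mathrm{Cl}}
\DeclareMathOperator{\Clop}{Clop}
\newcommand{\norm}[1]{\lVert #1\rVert}
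\newcommand{\cstar}{$\mathrm{C^*}$}

\title{The Extension Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assume $\OCA$ and $\MA$. We prove that every nonconstant continuous map from a connected \v{C}ech--Stone remainder to another remainder is induced by a proper map, and we determine exactly which second countable locally compact spaces satisfy the full Extension Principle. We also prove that all $^*$-homomorphisms from the corona of a separable $\cZ$-stable \cstar-algebra to the corona of a separable \cstar-algebra are Borel, and that infinite-dimensional tracial ultraproducts of finite factors do not embed into the Calkin algebra.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ and $Y$ are locally compact, noncompact, second countable Hausdorff spaces, and $X^*=\beta X\setminus X$. We ask which continuous maps $F\colon X^*\to Y^*$ can be read off from the underlying spaces.

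Every clopen subset of $X^*$ has the form $W^*$, where $W$ is clopen in $X\setminus V$ and $V\subseteq X$ is open with compact closure. We call $F$ \emph{trivial} on a clopen set $U$ if there are such a $W$ with $W^*=U$ and a proper continuous $G\colon W\to Y$ such that $\beta G$ agrees with $F$ on $U$. Constant maps are not trivial, but they too extend to the compactification. The following principle covers both kinds of maps.

\begin{definition}
The spaces $X$ and $Y$ satisfy the \emph{Extension Principle}, $\EP(X,Y)$, if for all $d,\ell\geq1$ and every continuous $F\colon (X^*)^d\to(Y^*)^\ell$ there is an open $V\subseteq X$ with compact closure such that $F$ extends to a continuous map $(\beta(X\setminus V))^d\to(\beta Y)^\ell$.
\end{definition}

Two obstructions are known. The first is set theoretic. Under the Continuum Hypothesis $\CH$, the space $\bbN^*$ has nontrivial autohomeomorphisms (\cite{Ru}), and the remainder of $\bbH=[0,\infty)$ maps onto every continuum of weight at most $\mathfrak c$ (\cite{DH:Universal}). The second cannot be removed by any axiom: Dow's nontrivial copy of $\bbN^*$ (\cite{Dow}) refutes $\EP(\bbN,\bbN)$ in $\ZFC$.

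The positive results concern Farah's \emph{weak} Extension Principle (\cite[\S4]{Fa:AQ}). It requires an extension only on a clopen set $U_1$, and asks that the complement $U_0$ have nowhere dense image. Assuming Todor\v{c}evi\'c's Open Colouring Axiom $\OCA$ and Martin's Axiom $\MA$, Farah proved it for countable spaces. After the work on homeomorphisms in \cite{FM} and \cite{Vi}, Vignati and Yilmaz proved it for all $X$ and $Y$ (\cite{VY}). They later extended it to coronas of separable \cstar-algebras, and strengthened nowhere density to the requirement that the second summand have nonmeagre kernel (\cite{VY2}). These results say little else about that summand. For instance, they leave open whether $\bbH^*$ can be mapped onto a proper nondegenerate subcontinuum of itself.

We show that the second summand is a zero-dimensional phenomenon.

\begin{theorem}\label{thm:main}
Assume $\OCA$ and $\MA$, and let $F\colon X^*\to Y^*$ be continuous. There is a clopen partition $X^*=U_0\cup U_1$ such that $F$ is trivial on $U_1$ and $F[U_0]$ is zero-dimensional. If $X$ is connected then $F[U_0]$ is finite. If $X^*$ is connected then $F$ is trivial or constant.
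\end{theorem}

This allows us to determine the exact range of validity of the Extension Principle. Dow's example turns out to be the only obstruction.

\begin{theorem}\label{thm:EP}
Assume $\OCA$ and $\MA$. Then $\EP(X,Y)$ holds if and only if $X$ has no infinite discrete family of nonempty compact open sets. In particular, it holds whenever $X$ is connected.
\end{theorem}

It follows that every nonconstant continuous map $\bbH^*\to\bbH^*$ is onto, and that a connected remainder $X^*$ embeds into $Y^*$ only if some $X\setminus V$ embeds into $Y$ as a closed set (Corollaries~\ref{cor:germs} and~\ref{cor:continua}).

Our methods are noncommutative. We write $\cM(A)$ for the multiplier algebra of a \cstar-algebra $A$, and $\cQ(A)=\cM(A)/A$ for its corona. A $^*$-homomorphism $\cQ(A)\to\cQ(B)$ is \emph{Borel} if its graph, pulled back to the unit balls of $\cM(A)$ and $\cM(B)$, is Borel in the strict topologies. An algebra $A$ is \emph{$\cZ$-stable} if $A\cong A\otimes\cZ$, where $\cZ$ is the Jiang--Su algebra.

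\begin{theorem}\label{thm:nc}
Assume $\OCA$ and $\MA$. Let $A$ and $B$ be separable nonunital \cstar-algebras, and let $\Phi\colon\cQ(A)\to\cQ(B)$ be a $^*$-homomorphism.
\begin{enumerate}
\item $\Phi$ is the direct sum of a Borel $^*$-homomorphism and a $^*$-homomorphism whose range has real rank zero.
\item If $A$ is $\cZ$-stable then $\Phi$ is Borel.
\end{enumerate}
\end{theorem}

The conclusion of (2) was known for endomorphisms of the Calkin algebra (\cite{Va}) and for stable $A$ (\cite{VY2}), where $\cQ(A)$ has no proper nonmeagre ideals. Coronas of $\cZ$-stable algebras can have such ideals; an example is the kernel of the map from $\ell_\infty(\cZ)/c_0(\cZ)$ onto a tracial ultrapower of the hyperfinite II$_1$ factor. We therefore have to show that the corresponding quotients do not embed into coronas. In particular we obtain the following.

\begin{theorem}\label{thm:ultra}
Assume $\OCA$. Let $M$ be an infinite-dimensional tracial ultraproduct of a sequence of finite factors along a nonprincipal ultrafilter on $\bbN$. Then $M$ does not embed into the corona of any separable \cstar-algebra.
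\end{theorem}

Under $\CH$ every such $M$ of density $\mathfrak c$ embeds into the Calkin algebra (\cite{FHV}).

The proofs start from the decomposition of \cite{VY2}, which is the only place where $\MA$ is used. In \S\ref{S.singular} we cut a self-adjoint element into blocks, and the spectrum of each block into many intervals. Using $\OCA$ we choose one interval in each block so that the second summand annihilates all of them at once. This produces spectral projections, and so real rank zero. In \S\ref{S.main} we deduce the topological results. In \S\ref{S.Z} we show that a nonzero second summand on a $\cZ$-stable algebra would yield uncountably many almost anticommuting multipliers, which the separability of $B$ does not allow.

Several ingredients have well-known ancestors. The colouring in Proposition~\ref{prop:cover} goes back to Veli\v{c}kovi\'c (\cite{Ve}); see \cite{MV} for coronas. Proposition~\ref{prop:selector} is a relative of Farah's theorem that the nontrivial summand of a Boolean homomorphism has a kernel which is ccc over $\mathrm{Fin}$ (\cite[\S3]{Fa:AQ}). The plan of \S\ref{S.Z}, to lift a homomorphism on infinitely many coordinates of a product, comes from Dow and Hart's work on the measure algebra (\cite{DH:Measure}). We prove all the versions we need. For background see \cite{Bl}, \cite{Fa:Book} and \cite{GJ}.

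\section{Homomorphisms with nonmeagre kernel}\label{S.singular}

Recall the statement of $\OCA$: if $\Omega$ is separable and metrizable and $K_0\subseteq[\Omega]^2$ is open, then either there is an uncountable $H\subseteq\Omega$ with $[H]^2\subseteq K_0$, or $\Omega$ is the union of countably many sets $\Omega_k$ with $[\Omega_k]^2\cap K_0=\emptyset$.

We call an ideal $\cN\subseteq\mathcal P(\bbN)$ \emph{nonmeagre} if it contains the finite sets and, for all $m_0<m_1<\cdots$, it contains a union of infinitely many of the intervals $[m_j,m_{j+1})$. We will use the following standard fact (\cite[\S3.10]{Fa:AQ}).
\begin{enumerate}
\item[(C)] If $\mathcal C$ is comeagre in a product $\prod_nP_n$ of finite sets, then there are $\sigma\in\prod_nP_n$ and $m_0<m_1<\cdots$ such that $\mathcal C$ contains every point agreeing with $\sigma$ on infinitely many of the intervals $[m_j,m_{j+1})$.
\end{enumerate}

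From now on $A$ and $B$ are separable and nonunital, $\pi\colon\cM(B)\to\cQ(B)$ is the quotient map, and $(e_l)$ is an increasing approximate identity of positive contractions for $B$. Thus $\norm v=\lim_l\norm{e_lv}$ and $\norm{\pi(v)}=\lim_l\norm{v(1-e_l)}$ for $v\in\cM(B)$. The unit ball $\cM_1$ of $\cM(B)$ is Polish in the strict topology. On it, multiplication is continuous, the norm is lower semicontinuous, and $B\cap\cM_1$ is Borel.

\begin{definition}\label{def:singular}
Let $\Phi\colon\cQ(A)\to\cQ(B)$ be a $^*$-homomorphism, and let $\Psi$ be its composition with the quotient map $\cM(A)\to\cQ(A)$. We call $\Phi$ \emph{singular} if $A$ has an approximate identity of positive contractions $(f_n)$, with $f_{n+1}f_n=f_n$, such that for all $k_0<k_1<\cdots$ there is an infinite $L\subseteq\bbN$ with
\[
\sum_{n\in L}(f_{k_{n+1}}-f_{k_n})\in\ker\Psi.
\]
For \cstar-algebras $A_n$, a $^*$-homomorphism $\Theta\colon\prod_nA_n\to\cQ(B)$ is \emph{singular} if the ideal of those $s\subseteq\bbN$ for which $\Theta$ vanishes on $\prod_{n\in s}A_n$ is nonmeagre.
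\end{definition}

A $^*$-homomorphism whose kernel is nonmeagre in the sense of \cite{VY2} is singular. The first part of the next statement is \cite[Theorem~A]{VY2}. The second part holds because Borel $^*$-homomorphisms between abelian coronas are trivial; see \cite[\S2]{VY2} and \cite[Theorem~2.8]{Vi}. The proper map is also constructed explicitly in \cite[\S2]{VY}.

\begin{theorem}[Vignati--Yilmaz]\label{thm:VY}
Assume $\OCA$ and $\MA$, and let $\Phi\colon\cQ(A)\to\cQ(B)$ be a $^*$-homomorphism. There is a projection $p\in\cQ(B)$, commuting with the range of $\Phi$, such that $p\Phi$ is Borel and $(1-p)\Phi$ is singular. If $\Phi$ is dual to a map $F\colon X^*\to Y^*$, then $F$ is trivial on the clopen set whose characteristic function is $p$.
\end{theorem}

The aim of this section is the following.

\begin{theorem}\label{thm:rr0}
Assume $\OCA$. The range of a singular $^*$-homomorphism $\cQ(A)\to\cQ(B)$ has real rank zero.
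\end{theorem}

An \emph{additive family} on a countable set $I$ is a map $S\mapsto a_S$ from $\mathcal P(I)$ to the positive contractions of $\cQ(B)$ such that $a_{S\cup T}=a_S+a_T$ and $a_Sa_T=0$ for disjoint $S$ and $T$. Splitting sets into disjoint pieces shows that
\begin{equation}\label{eq:product}
a_{S_1}\cdots a_{S_r}=(a_{S_1\cap\dots\cap S_r})^r .
\end{equation}

\begin{prp}\label{prop:cover}
Assume $\OCA$. Let $F_n$ be finite sets, let $(a_S)$ be an additive family on $I=\{(t,i)\mid t\in2^{<\bbN},\ i\in F_{|t|}\}$, and let $\varepsilon>0$. Then there are $x\in2^\bbN$ and $0=m_0<m_1<\cdots$ with the following property. If $L\subseteq\bbN$ is infinite,
\[
E=\bigcup_{j\in L}[m_j,m_{j+1})\quad\text{and}\quad Z=\{(x\rs n,i)\mid n\notin E,\ i\in F_n\},
\]
then there are closed sets $R_k\subseteq\mathcal P(Z)\times\cM_1$, for $k\in\bbN$, such that
\begin{enumerate}
\item if $(S,v)$ and $(S,v')$ are in $R_k$ then $\norm{v-v'}\leq4\varepsilon$, and
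\item for every $S\subseteq Z$ there are $k$ and $v$ with $(S,v)\in R_k$ and $\pi(v)=a_S^4$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $\Omega=2^\bbN\times\prod_n\mathcal P(F_n)$. For $(x,\sigma)\in\Omega$ put
\[
I(x)=\{(x\rs n,i)\mid n\in\bbN,\ i\in F_n\},\qquad I(x,\sigma)=\{(x\rs n,i)\mid n\in\bbN,\ i\in\sigma(n)\}.
\]
Fix positive contractions $w_x$ and $w_{x,\sigma}$ lifting $a_{I(x)}$ and $a_{I(x,\sigma)}$. Identifying $(x,\sigma)$ with $(x,\sigma,w_x,w_{x,\sigma})$ gives $\Omega$ a separable metrizable topology. For $x\neq y$ let $\Delta(x,y)$ be the least $n$ with $x\rs n\neq y\rs n$. Put $\{(x,\sigma),(y,\tau)\}$ in $K_0$ if
\[
x\neq y,\qquad \sigma\rs\Delta(x,y)=\tau\rs\Delta(x,y),\qquad\text{and}\qquad\norm{w_y(w_{x,\sigma}-w_{y,\tau})w_x}>\varepsilon .
\]
This condition is symmetric and open.

\begin{claim}
There is no uncountable $H\subseteq\Omega$ with $[H]^2\subseteq K_0$.
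\end{claim}

\begin{proof}
Suppose $H$ is such a set. Let $T=\bigcup_{(x,\sigma)\in H}I(x,\sigma)$, and let $w$ be a positive contraction lifting $a_T$. If $p=(x,\sigma)\in H$ then $T\cap I(x)=I(x,\sigma)$, so $b_p=(w-w_{x,\sigma})w_x$ belongs to $B$ by \eqref{eq:product}. For $q=(y,\tau)\in H$ we have
\[
w_y(w_{x,\sigma}-w_{y,\tau})w_x=b_q^*w_x-w_yb_p .
\]
The space $\cM_1\times B$ is separable and metrizable and $H$ is uncountable. So there are $p\in H$ and a sequence of points $q\in H\setminus\{p\}$ along which $w_y\to w_x$ strictly and $b_q\to b_p$ in norm. Along this sequence the right-hand side converges in norm to $b_p^*w_x-w_xb_p=0$, a contradiction.
\end{proof}

By $\OCA$, write $\Omega=\bigcup_k\Omega_k$ with $[\Omega_k]^2\cap K_0=\emptyset$. Let $\Omega_k'$ be a countable dense subset of $\Omega_k$. Fix $x\in2^\bbN$ which is not the first coordinate of any point of $\bigcup_k\Omega_k'$.

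Suppose $m_j$ has been defined. For each $k\leq j$ and $s\in\prod_{n<m_j}\mathcal P(F_n)$ we choose a \emph{witness} $(y,\tau)\in\Omega$ for $(j,k,s)$, with $y\neq x$ and $\tau\rs m_j=s$. If some $(x,\sigma)\in\Omega_k$ has $\sigma\rs m_j=s$, we use density to arrange also that
\[
(y,\tau)\in\Omega_k'\qquad\text{and}\qquad\norm{e_j(w_y-w_x)}\leq\varepsilon .
\]
Let $m_{j+1}>m_j$ exceed $\Delta(x,y)$ for each of these finitely many witnesses.

Now let $L$ be given. Choose $\kappa\colon L\to\bbN$ which takes every value infinitely often and satisfies $\kappa(j)\leq j$. For $S\subseteq Z$ define $\sigma_S$ by recursion. If $n\notin E$, let $\sigma_S(n)=\{i\mid(x\rs n,i)\in S\}$. If $j\in L$, let $(y,\tau)$ be the witness for $(j,\kappa(j),\sigma_S\rs m_j)$, let $\sigma_S$ agree with $\tau$ on $[m_j,m_{j+1})$, and put
\[
g_j(S)=e_jw_yw_{y,\tau}w_xz,
\]
where $z$ is a fixed contraction lifting $a_Z$. Each $g_j$ is locally constant. Hence
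\[
R_k=\{(S,v)\mid\norm{e_jv-g_j(S)}\leq2\varepsilon\text{ for all }j\in L\text{ with }\kappa(j)=k\}
\]
is closed, and it satisfies (1) because $\kappa^{-1}(k)$ is infinite.

For (2), take $k$ with $(x,\sigma_S)\in\Omega_k$ and let $v=w_xw_{x,\sigma_S}w_xz$. By \eqref{eq:product}, $\pi(v)=a_S^4$. If $\kappa(j)=k$, the witness $(y,\tau)$ used at $j$ lies in $\Omega_k$, and $\tau$ agrees with $\sigma_S$ below $m_{j+1}$. As $\{(x,\sigma_S),(y,\tau)\}\notin K_0$, we get $\norm{w_y(w_{x,\sigma_S}-w_{y,\tau})w_x}\leq\varepsilon$. Therefore $\norm{e_jv-g_j(S)}\leq2\varepsilon$.
\end{proof}

Fix disjoint sets $I_n$ with $|I_n|=(n+1)2^n$, which we call \emph{levels}. A \emph{selector} is a subset of $\bigcup_nI_n$ with exactly one point on each level.

\begin{prp}\label{prop:selector}
Assume $\OCA$. Let $(a_S)$ be an additive family on $\bigcup_nI_n$, and suppose that the ideal $\cN=\{s\subseteq\bbN\mid a_{\bigcup_{n\in s}I_n}=0\}$ is nonmeagre. Then $\norm{a_S}\leq1/2$ for some selector $S$.
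\end{prp}

\begin{proof}
Suppose not. Call a set \emph{null} if it is contained in $\bigcup_{n\in s}I_n$ for some $s\in\cN$. Changing $S$ by a null set does not change $a_S$.

Identify $I_n$ with $2^n\times\{0,\dots,n\}$, and apply Proposition~\ref{prop:cover} with $4\varepsilon<1/32$. Choose $L$ so that $E\in\cN$, and let $Z$ and $R_k$ be as in that proposition. The set $C_k=\{(x\rs n,k)\mid n\geq k,\ n\notin E\}$ differs from a selector by a null set, so $\norm{a_{C_k}}>1/2$. Consider the analytic sets
\[
P_k=\{S\subseteq Z\mid\text{there is }v\text{ with }(S,v)\in R_k\text{ and }\pi(v)a_{C_k}=0\}.
\]

\begin{claim}
There is $S\subseteq Z$ such that, for all $k$, if $S\in P_k$ then $C_k\setminus S$ is null, and if $S\notin P_k$ then $C_k\cap S$ is null.
\end{claim}

\begin{proof}
The sets $P_k$ have the Baire property, so they are all relatively clopen in some comeagre subset of $\mathcal P(Z)$. By (C) and the nonmeagreness of $\cN$, there are $S_0\subseteq Z$ and $E'\in\cN$ such that this comeagre set includes
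\[
\mathcal X=\{S\subseteq Z\mid S\text{ agrees with }S_0\text{ on the levels in }E'\}.
\]
As $\mathcal X$ is compact, there is $r_k$ such that, for $S\in\mathcal X$, membership in $P_k$ is decided by the levels below $r_k$. Define $S\in\mathcal X$ one level at a time. For $n\notin E\cup E'$ and $k\leq n$, put $(x\rs n,k)$ in $S$ if and only if $r_k\leq n$ and the levels below $r_k$ have decided that $S\in P_k$. This $S$ is as required.
\end{proof}

For this $S$, take $k$ and $v$ with $(S,v)\in R_k$ and $\pi(v)=a_S^4$. Then $\pi(v)a_{C_k}=a_{S\cap C_k}^5$. If $S\notin P_k$, this element is $0$, so $v$ witnesses $S\in P_k$. If $S\in P_k$, it has norm greater than $1/32>4\varepsilon$, so by Proposition~\ref{prop:cover}(1) nothing witnesses $S\in P_k$. Both cases are contradictory.
\end{proof}

\begin{lemma}\label{lem:projection}
Assume $\OCA$. Let $\Theta\colon\prod_nA_n\to\cQ(B)$ be singular, let $h_n\in A_n$ be positive contractions, and let $0<\alpha<\beta<1$. There are continuous functions $g_n\colon[0,1]\to[0,1]$, equal to $0$ on $[0,\alpha]$ and to $1$ on $[\beta,1]$, such that $\Theta((g_n(h_n))_n)$ is a projection.
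\end{lemma}

\begin{proof}
For each $n$ choose continuous functions $\varphi_i\colon[0,1]\to[0,1]$, for $i\in I_n$, with disjoint supports contained in $(\alpha,\beta)$, such that $\varphi_i=1$ on a nondegenerate closed interval $J_i$. Apply Proposition~\ref{prop:selector} to
\[
a_S=\Theta\Big(\Big(\sum_{i\in S\cap I_n}\varphi_i(h_n)\Big)_n\Big)
\]
to obtain a selector $S=\{i_n\mid n\in\bbN\}$ with $\norm{a_S}\leq1/2$. Let $g_n$ be $0$ to the left of $J_{i_n}$, $1$ to its right, and affine on it. Put $p=\Theta((g_n(h_n))_n)$. Since $(g_n-g_n^2)\varphi_{i_n}=g_n-g_n^2$, we have $(p-p^2)a_S=p-p^2$. Hence $p=p^2$.
\end{proof}

The next lemma reduces singular maps on coronas to singular maps on products.

\begin{lemma}\label{lem:blocks}
Let $\Phi\colon\cQ(A)\to\cQ(B)$ be singular, and let $\Psi$ be as in Definition~\ref{def:singular}. Let $(f_n)$ be any approximate identity of positive contractions for $A$ with $f_{n+1}f_n=f_n$. There are even numbers $n_0<n_1<\cdots$ such that the pairwise orthogonal elements $b_j=f_{n_{j+1}}-f_{n_j+1}$ satisfy $\Psi(\sum_jb_j)=\Psi(1)$, and
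\[
\Theta\colon\prod_j\overline{b_jAb_j}\to\cQ(B),\qquad\Theta((y_j)_j)=\Psi\Big(\sum_jy_j\Big),
\]
is a singular $^*$-homomorphism.
\end{lemma}

\begin{proof}
We first prove the following.
\begin{enumerate}
\item[(N)] If $(x_n)$ is a sequence of pairwise orthogonal positive contractions in $A$ converging strictly to $0$, then the sum of some subsequence converges strictly to an element of $\ker\Psi$.
\end{enumerate}
Let $(f_n')$ witness that $\Phi$ is singular. Passing to a subsequence of $(x_n)$, find $k_0<k_1<\cdots$ such that $\norm{f'_{k_n}x_n}\leq4^{-n}$ and $\norm{(1-c_n)x_n}\leq4^{-n}$, where $c_n=f'_{k_{n+1}}-f'_{k_n}$. All subseries of $\sum_nx_n$ now converge strictly. Take an infinite $L$ with $c=\sum_{n\in L}c_n\in\ker\Psi$. For $n\in L$ we have $c_n\leq c\leq1$, and so
\[
\norm{(1-c)x_n}^2\leq\norm{x_n(1-c_n)x_n}\leq4^{-n}.
\]
Thus $(1-c)\sum_{n\in L}x_n\in A$, which proves (N).

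Apply (N) to the elements $f_{n+1}-f_n$ with $n$ even. This gives $(n_j)$ such that
\[
1-\sum_jb_j=f_{n_0}+\sum_j(f_{n_j+1}-f_{n_j})\in\ker\Psi .
\]
Each $f_k$ is orthogonal to all but finitely many $b_j$, so $\Theta$ is a well-defined $^*$-homomorphism. It vanishes on finitely supported sequences.

Given $m_0<m_1<\cdots$, let $d_r=f_{n_{m_{r+1}}+1}-f_{n_{m_r}}$. Then $d_rb_j=b_j$ for $m_r\leq j<m_{r+1}$, and the $d_r$ with $r$ even are pairwise orthogonal. By (N), $\sum_{r\in L}d_r\in\ker\Psi$ for some infinite set $L$ of even numbers. So $\Theta$ vanishes on the sequences supported on $\bigcup_{r\in L}[m_r,m_{r+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rr0}]
We work in the range of $\Phi$, and write $1$ for its unit. Let $c$ be a self-adjoint contraction in this algebra and let $0<\eta<1$. We must approximate $c$ by an invertible self-adjoint element.

Write $c=2\Psi(h)-1$ with $h\in\cM(A)$ a positive contraction. Apply Lemma~\ref{lem:blocks} to a quasicentral approximate identity with $\norm{[f_n,h]}\leq2^{-n}$, and put $h_j=b_jhb_j$. Then
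\[
\sum_jh_j-\Big(\sum_jb_j\Big)^2h=\sum_jb_j[h,b_j]\in A,
\]
so $\Theta((h_j)_j)=\Psi(h)$. Let $p=\Theta((g_j(h_j))_j)$ be the projection given by Lemma~\ref{lem:projection} for $\alpha=(1-\eta)/2$ and $\beta=(1+\eta)/2$. It commutes with $c$. Since $g_j(t)(t-\alpha)\geq0$ and $g_j(t)(t-\beta)_+=(t-\beta)_+$, we have
\[
pc\geq-\eta p\qquad\text{and}\qquad(1-p)c\leq\eta(1-p).
\]
Therefore $c+2\eta(2p-1)$ is invertible, and it lies within $2\eta$ of $c$.
\end{proof}

Theorems~\ref{thm:VY} and~\ref{thm:rr0} together give Theorem~\ref{thm:nc}(1).

\section{Proof of the topological results}\label{S.main}

Every closed subspace $K$ of $Y^*$ is a compact F-space (\cite[14.26 and 14.27]{GJ}). This means that disjoint open $F_\sigma$ subsets of $K$ have disjoint closures. It follows that $K$ has no nontrivial convergent sequences, so $K$ is finite if it is metrizable. We write $\Clop(K)$ for the algebra of clopen subsets of $K$.

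\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:VY} to the dual $\Phi$ of $F$. Let $U_1$ be the clopen set corresponding to $p$, and $U_0$ its complement. The range of $(1-p)\Phi$ is isomorphic to $C(F[U_0])$. It has real rank zero by Theorem~\ref{thm:rr0}, which means that $F[U_0]$ is zero-dimensional (\cite[Proposition~1.1]{BP}). If $X^*$ is connected, then either $U_1=X^*$, or $U_0=X^*$ and $F[U_0]$ is a point.

Suppose that $X$ is connected, and let $V$ be a nonempty open set with compact closure. A clopen subset of $X\setminus V$ which misses the boundary $\partial V$ is clopen in $X$, and is therefore empty. So $\Clop(X\setminus V)$ embeds into the countable algebra $\Clop(\partial V)$. Letting $V$ run through an exhaustion of $X$, we see that $\Clop(X^*)$ is countable. Then $\Clop(F[U_0])$ is countable as well. Hence $F[U_0]$ is metrizable, and so finite.
\end{proof}

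For Theorem~\ref{thm:EP} we must extend maps with zero-dimensional range. This needs no additional axioms.

\begin{prp}\label{prop:extend}
Suppose that $X$ has no infinite discrete family of nonempty compact open sets. Let $K$ be a zero-dimensional compact F-space. Then every continuous $F\colon X^*\to K$ extends continuously to $\beta(X\setminus V)$, for some open $V$ with compact closure.
\end{prp}

\begin{proof}
Let $(V_n)$ be an increasing sequence of open sets with compact closures which covers $X$. Let $\mathcal A_n$ consist of those $O\in\Clop(K)$ such that $F^{-1}[O]=P^*$ for some $P\in\Clop(X\setminus V_n)$. These subalgebras increase to $\Clop(K)$. The next claim is a well-known property of such algebras (compare \cite{Ko}).

\begin{claim}
$\mathcal A_n=\Clop(K)$ for some $n$.
\end{claim}

\begin{proof}
Otherwise, for each $n$ there are distinct $p_n,q_n\in K$ not separated by $\mathcal A_n$. Each clopen set separates only finitely many of these pairs. No point belongs to infinitely many pairs, since its partners would converge to it.

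Let $r$ be a cluster point of $(p_n)$. Every clopen neighbourhood of $r$ then contains infinitely many pairs that avoid $r$. So we can recursively choose $n_0<n_1<\cdots$ and clopen sets $O_j\ni p_{n_j}$ and $O_j'\ni q_{n_j}$, all pairwise disjoint and not containing $r$. The sets $\bigcup_jO_j$ and $\bigcup_jO_j'$ have disjoint closures, so a clopen set separates them. That set separates infinitely many pairs, a contradiction.
\end{proof}

Fix such an $n$ and let $Z=X\setminus V_n$. Let $\cK$ be the ideal of compact sets in $\Clop(Z)$. By the claim, $F$ induces a Boolean homomorphism $\Clop(K)\to\Clop(Z)/\cK$. If it lifts to a homomorphism into $\Clop(Z)\cong\Clop(\beta Z)$, then the dual map $\beta Z\to K$ extends $F$. It is therefore enough to show that the quotient map $\Clop(Z)\to\Clop(Z)/\cK$ splits.

There is no infinite discrete family of nonempty members of $\cK$, because all but finitely many of them would miss $\overline{V_n}$ and be open in $X$. This has two consequences. First, some compact $C\subseteq Z$ meets every nonempty member of $\cK$, since otherwise such a family could be chosen recursively. Second, $\cK$ does not cover $Z$, since $Z$ is $\sigma$-compact and not compact. By adding a point to $C$, we may assume that no member of $\cK$ includes $C$.

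Let $r(P)=P\cap C$ for $P\in\Clop(Z)$. The range $\mathcal C$ of $r$ is a countable Boolean algebra, $r[\cK]$ is a proper ideal of $\mathcal C$, and $r$ is injective on $\cK$. Countable Boolean algebras are projective (\cite{Ha}), so there is a homomorphic section $s\colon\mathcal C/r[\cK]\to\mathcal C$. For each $P\in\Clop(Z)$ there is exactly one $\lambda(P)\in\Clop(Z)$ with
\[
\lambda(P)\mathbin\triangle P\in\cK\qquad\text{and}\qquad r(\lambda(P))=s\big(r(P)/r[\cK]\big).
\]
By uniqueness, $\lambda$ is a homomorphism and $\lambda(P)$ depends only on the class of $P$ modulo $\cK$. This is the required splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EP}]
Suppose that $X$ has no infinite discrete family of nonempty compact open sets, and first let $d=\ell=1$. By Theorem~\ref{thm:main} there is a clopen partition $X\setminus V=W_0\cup W_1$ such that $F$ extends to $\beta W_1$ and $F[W_0^*]$ is zero-dimensional. As in the previous proof, $W_0$ inherits the hypothesis on $X$. If $W_0$ is compact, we absorb it into $V$. Otherwise we apply Proposition~\ref{prop:extend} to it. In both cases $F$ extends to $\beta(X\setminus V)$ once $V$ is enlarged.

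For general $d$ and $\ell$ we use, as in \cite{VY}, Farah's theorem \cite[Theorem~3]{Fa:Dim}: for every continuous map $(X^*)^d\to Y^*$, the domain is covered by finitely many clopen rectangles on each of which the map depends on at most one coordinate. Hence there is a finite clopen partition $X^*=O_1\cup\dots\cup O_r$ such that, on each rectangle $O_{i_1}\times\dots\times O_{i_d}$, each of the $\ell$ components of $F$ is a coordinate projection followed by a continuous map $X^*\to Y^*$. Take $V$ so large that these finitely many maps, and the partition, extend to $\beta(X\setminus V)$. Then $F$ extends one rectangle at a time.

Conversely, let $(K_n)$ be an infinite discrete family of nonempty compact open subsets of $X$. Then $W=\bigcup_nK_n$ is clopen, and sending $K_n$ to $n$ defines a proper map $q\colon W\to\bbN$. By Dow's theorem (\cite{Dow}) there is an embedding $j\colon\bbN^*\to\bbN^*$ whose range is not of the form $\overline D\setminus D$ for any countable discrete $D\subseteq\beta\bbN$.

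Choose points $y_n\in Y$ with a discrete family of compact neighbourhoods $N_n$. Let $N$ be the closure of $\bigcup_nN_n$ in $\beta Y$. Let $\iota\colon\beta\bbN\to\beta Y$ extend $n\mapsto y_n$, and let $\rho\colon N\to\beta\bbN$ extend the map sending $N_n$ to $n$. Then $N$ is a neighbourhood of the range of $\iota$, and $\rho\iota$ is the identity. Define $F$ to be $\iota\circ j\circ\beta q$ on $W^*$ and constant on the rest of $X^*$.

Suppose that $F$ has a continuous extension $G\colon\beta(X\setminus V)\to\beta Y$. Pick $x_n\in K_n$. Then $d_n=\rho(G(x_n))$ is defined for all large $n$, and $\lim_{n\to v}d_n=j(v)$ for all $v\in\bbN^*$.

We check that only finitely many $d_n$ lie in $j[\bbN^*]$. Suppose instead that $d_n=j(u_n)$ for all $n$ in an infinite set $S$. Each ultrafilter $u_n$ contains at most one member of an uncountable almost disjoint family on $S$, so by shrinking $S$ we may assume that $S\notin u_n$ for all $n\in S$. For $v\in S^*$, injectivity of $j$ gives $v=\lim_{n\to v}u_n$. This is impossible, as $S$ belongs to the first ultrafilter and not to the second.

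So for large $m$ the set $D=\{d_n\mid n\geq m\}$ is disjoint from $j[\bbN^*]$, which is the set of cluster points of $(d_n)$. Thus $D$ is discrete and $\overline D\setminus D=j[\bbN^*]$, contrary to the choice of $j$.
\end{proof}

A \emph{germ} is a proper continuous map $X\setminus V\to Y$, where two such maps are identified if they agree outside a compact set.

\begin{corollary}\label{cor:germs}
Assume $\OCA$ and $\MA$, and let $X^*$ be connected. Then $G\mapsto\beta G\rs X^*$ is a bijection from the germs onto the nonconstant continuous maps $X^*\to Y^*$. Moreover, $X^*$ embeds into $Y^*$ if and only if $X\setminus V$ is homeomorphic to a closed subset of $Y$ for some open $V$ with compact closure.
\end{corollary}

\begin{proof}
A germ induces a map with infinite range, and by Theorem~\ref{thm:main} every nonconstant map comes from a germ. If $G(x_n)\neq G'(x_n)$ and $x_n\to\infty$, then along a subsequence the sets $\{G(x_n)\}$ and $\{G'(x_n)\}$ are closed and disjoint. So $\beta G$ and $\beta G'$ differ on $X^*$.

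Similarly, if $G(x_n)=G(x_n')$ where $x_n\neq x_n'$ both tend to infinity, then $\beta G$ is not injective on $X^*$. Hence an embedding is induced by an injective proper map, which is a closed embedding. The converse is clear.
\end{proof}

\begin{corollary}\label{cor:continua}
Assume $\OCA$ and $\MA$. If a nondegenerate continuum $K\subseteq Y^*$ is a continuous image of some $X^*$, then $K=Z^*$ for a closed set $Z\subseteq Y$. In particular, no proper nondegenerate subcontinuum of $\bbH^*$ is a continuous image of any $X^*$.
\end{corollary}

\begin{proof}
Proper maps have closed range, so Theorem~\ref{thm:main} gives $K=Z^*\cup K_0$ with $Z\subseteq Y$ closed and $K_0$ compact and zero-dimensional. If $K\setminus Z^*$ were nonempty, it would include a nonempty clopen subset of $K_0$. That subset would be clopen in $K$, hence equal to $K$, which is absurd. Finally, if $Z\subseteq\bbH$ is closed and both $Z$ and its complement are unbounded, then $Z^*$ is disconnected.
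\end{proof}

Under $\CH$, on the other hand, $\bbH^*$ maps onto each of its subcontinua (\cite{DH:Universal}).

\section{\texorpdfstring{$\cZ$}{Z}-stable algebras}\label{S.Z}

We begin with a lifting lemma. The projections $a_{\{j\}}$ in it may be nonzero, so Theorem~\ref{thm:VY} does not apply.

\begin{lemma}\label{lem:columns}
Assume $\OCA$. Let $(a_S)$ be an additive family of projections on a countably infinite set, and let $\delta>0$. There are an infinite subset $J$ and elements $w_j\in\cM(B)$, for $j\in J$, with $\norm{w_j}\leq2$ and $\norm{\pi(w_j)-a_{\{j\}}}\leq\delta$, such that the following hold for all $y\in\cM_1$.
\begin{enumerate}
\item If $T\subseteq J$ and $\pi(y)a_T=0$, then $\norm{yw_j}\leq\delta$ for all but finitely many $j\in T$.
\item If $\pi(y)$ commutes with every $a_S$, then $\norm{[y,w_j]}\leq\delta$ for all but finitely many $j\in J$.
\end{enumerate}
\end{lemma}

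\begin{proof}
Let $\eta=\delta/25$, and fix contractions $y_S$ lifting $a_S$. Identify the index set with $2^{<\bbN}$. Apply Proposition~\ref{prop:cover} with singletons $F_n$, with $4\varepsilon=\eta$, and with a coinfinite $L$. We get an infinite set $Z$ and closed sets $R_k$ whose sections $R_k(S)$ have diameter at most $\eta$, such that each $a_S$ with $S\subseteq Z$ has a lift in some $R_k(S)$. The first step follows a standard pattern (\cite{Ve}, \cite[\S17]{Fa:Book}).

\begin{claim}
There are an infinite $J\subseteq Z$ and a continuous $G\colon\mathcal P(J)\to\cM_1$ with $\norm{\pi(G(S))-a_S}\leq\eta$ for all $S\subseteq J$.
\end{claim}

\begin{proof}
Attempt to choose recursively disjoint sets $Z_k\subseteq Z$ and subsets $S_k\subseteq Z_k$ as follows. The set $Z\setminus\bigcup_{i\leq k}Z_i$ is to be infinite, and $R_k(S)$ is to contain no lift of $a_S$ whenever $S\cap Z_i=S_i$ for all $i\leq k$. The attempt fails at some stage $k$, as otherwise $S=\bigcup_kS_k$ would have no lift in any $R_k(S)$.

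Let $S^-=\bigcup_{i<k}S_i$, and split $Z\setminus\bigcup_{i<k}Z_i$ into infinite sets $J_0$ and $J_1$. For $S\subseteq J_0$ and $w\in\cM_1$ put
\[
\mathcal T(S,w)=\{T\subseteq J_1\mid\pi(v)a_{J_0}=\pi(w)\text{ for some }v\in R_k(S^-\cup S\cup T)\}.
\]
The relation $T\in\mathcal T(S,w)$ is analytic. Suppose that $\mathcal T(S,y_S)$ is not comeagre for some $S$. Then its complement is comeagre in a basic open set. By (C) there are $T_0\subseteq J_2\subseteq J_1$, with $J_1\setminus J_2$ infinite, such that no $T$ with $T\cap J_2=T_0$ lies in $\mathcal T(S,y_S)$. But then $Z_k=J_0\cup J_2$ and $S_k=S\cup T_0$ would continue the recursion. So every $\mathcal T(S,y_S)$ is comeagre.

The set $R=\{(S,w)\mid\mathcal T(S,w)\text{ is comeagre}\}$ is analytic by Novikov's theorem (\cite[29.22]{Ke}). If $(S,w)\in R$ then $\mathcal T(S,w)$ meets $\mathcal T(S,y_S)$, and therefore $\norm{\pi(w)-a_S}\leq\eta$. By the Jankov--von Neumann theorem (\cite[18.1]{Ke}), $R$ has a Baire measurable uniformisation $G_0$. It is continuous on a comeagre set. By (C), that set includes $\{S'\cup S\mid S\subseteq J\}$ for some infinite $J\subseteq J_0$ and some $S'\subseteq J_0\setminus J$. Let $G(S)=G_0(S'\cup S)y_J$.
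\end{proof}

For a map $\Gamma$ on a power set write $\partial_j\Gamma(S)=\Gamma(S\cup\{j\})-\Gamma(S\setminus\{j\})$.

\begin{claim}\label{claim:baire}
Let $T\subseteq J$ be infinite. Let $\Gamma\colon\mathcal P(T)\to\cM(B)$ be bounded and strictly continuous, with $\norm{\pi(\Gamma(S))}\leq2\eta$ for all $S$. Then $\limsup_{j\in T}\norm{\partial_j\Gamma(S)}\leq8\eta$ for all $S$ in a dense open set.
\end{claim}

\begin{proof}
The closed sets $\{S\mid\norm{\Gamma(S)(1-e_l)}\leq4\eta\}$ cover $\mathcal P(T)$, so their interiors have dense union. If $S$ is in the interior of the $l$-th set, then $\norm{\partial_j\Gamma(S)(1-e_l)}\leq8\eta$ for large $j$. By continuity, $\norm{\partial_j\Gamma(S)e_l}\to0$.
\end{proof}

Apply this to the maps $S\mapsto G(S\mathbin\triangle s)-G(S)-y_{s\setminus S}+y_{s\cap S}$, for finite $s\subseteq J$. Take $S_0$ in all of the resulting dense open sets, and put $w_j=\partial_jG(S_0)$. Then $\norm{w_j}\leq2$, $\norm{\pi(w_j)-a_{\{j\}}}\leq2\eta$, and
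\begin{equation}\label{eq:finite}
\limsup_j\norm{\partial_jG(S)-w_j}\leq8\eta\qquad\text{whenever }S\mathbin\triangle S_0\text{ is finite.}
\end{equation}

For (1) we may assume that $T$ is infinite. Apply Claim~\ref{claim:baire} to the map $S\mapsto y\big(G(S\cup(S_0\setminus T))-G(S_0\setminus T)\big)$ on $\mathcal P(T)$. The dense open set contains a finite modification of $S_0\cap T$, so \eqref{eq:finite} gives $\limsup_{j\in T}\norm{yw_j}\leq16\eta$. For (2), the same argument applied to $S\mapsto[y,G(S)]$ gives $\limsup_j\norm{[y,w_j]}\leq24\eta$.
\end{proof}

Let $\Cl_n$ be the Clifford algebra generated by pairwise anticommuting self-adjoint unitaries $c_t$, indexed by the binary strings $t$ of length $n+1$. The number of generators is even, so $\Cl_n$ is a full matrix algebra. Hence, for $i\leq n$, the automorphism $c_t\mapsto(-1)^{t(i)}c_t$ is inner. In
\[
C=\prod_n\Cl_n\Big/\bigoplus_n\Cl_n
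\]
we therefore have pairwise anticommuting self-adjoint unitaries $c_\xi=(c_{\xi\rs(n+1)})_n$, for $\xi\in2^\bbN$, and unitaries $u_i$, for $i\in\bbN$, with
\[
u_ic_\xi=(-1)^{\xi(i)}c_\xi u_i .
\]
We identify $C$ with the constant sequences in $\ell_\infty(C)$, and write $\chi_S\in\ell_\infty(C)$ for the characteristic function of $S\subseteq\bbN$.

\begin{prp}\label{prop:clifford}
Assume $\OCA$. If $\Lambda\colon\ell_\infty(C)\to\cQ(B)$ is a $^*$-homomorphism, then $\Lambda(\chi_{\{j\}})=0$ for some $j$.
\end{prp}

\begin{proof}
Suppose not, and fix a small $\delta>0$. We write $a\approx b$ if $\norm{a-b}$ is bounded by a quantity which depends only on $\delta$ and tends to $0$ with it.

Let $J$ and $(w_j)$ be given by Lemma~\ref{lem:columns} for $a_S=\Lambda(\chi_S)$, and identify $J$ with $2^{<\bbN}$. Let $z_\xi$ be a self-adjoint contraction lifting $\Lambda(c_\xi)$. Put $\Omega=2^\bbN\times\bbN^\bbN$. For $p=(x,\varphi)\in\Omega$, consider the element of $\ell_\infty(C)$ which equals $u_{\varphi(n)}$ at the coordinate $x\rs n$, for each $n$, and is $0$ elsewhere. Let $y_p\in\cM_1$ lift its image under $\Lambda$, and put
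\[
t(p,n)=y_pw_{x\rs n}.
\]

Let $p=(x,\varphi)$ and $q=(x',\varphi')$. Put $\{p,q\}$ in $K_0$ if $x\neq x'$ and, for the least $n$ with $x(n)\neq x'(n)$,
\[
\varphi\rs(n+1)=\varphi'\rs(n+1)\qquad\text{and}\qquad\norm{t(p,n)-t(q,n)}>4\delta .
\]
This is open when $p$ is identified with $(p,y_p)$.

Suppose that $H$ is uncountable and $[H]^2\subseteq K_0$. The assignments $x\rs n\mapsto u_{\varphi(n)}$, for $(x,\varphi)\in H$, are compatible, so one contraction in $\ell_\infty(C)$ extends them all. Let $y\in\cM_1$ lift its image. By Lemma~\ref{lem:columns}(1), for each $p\in H$ there is $N$ such that $\norm{(y-y_p)w_{x\rs n}}\leq2\delta$ for all $n\geq N$. Two members of $H$ have the same $N$ and the same $x\rs N$, and this pair is not in $K_0$. So $\OCA$ gives $\Omega=\bigcup_k\Omega_k$ with $[\Omega_k]^2\cap K_0=\emptyset$.

\begin{claim}
There are $j\in J$, an uncountable $\Xi\subseteq2^\bbN$, and $t_i\in\cM(B)$ of norm at most $2$, such that, with $w=w_j$, for all $i\in\bbN$ and $\xi\in\Xi$,
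\begin{equation}\label{eq:relations}
t_iz_\xi\approx(-1)^{\xi(i)}z_\xi t_i,\qquad t_i^*t_i\approx w^*w,\qquad wz_\xi^2\approx w .
\end{equation}
\end{claim}

\begin{proof}
For $p=(x,\varphi)$, call $(p,n)$ \emph{good for $\xi$} if the three relations hold up to $3\delta$ with $i=\varphi(n)$, $t_i=t(p,n)$ and $w=w_{x\rs n}$.

For fixed $p$ and $\xi$, the pair $(p,n)$ is good for all large $n$. For the first relation, apply Lemma~\ref{lem:columns}(2) to $z_\xi$, and apply (1) to $(y_pz_\xi\mp z_\xi y_p)/2$ with $T=\{x\rs n\mid(-1)^{\xi(\varphi(n))}=\pm1\}$. For the second, apply (1) to $1-y_p^*y_p$ with $T=\{x\rs n\mid n\in\bbN\}$. For the third, apply (1) and (2) to $1-z_\xi^2$.

Thus for each $\xi$ the sets
\[
\Omega_{k,N,\xi}=\{p\in\Omega_k\mid(p,n)\text{ is good for }\xi\text{ for all }n\geq N\}
\]
cover $\Omega$. By the Baire category theorem for the usual product topology on $\Omega$, one of them is dense in a basic open set
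\[
O=\{(x,\varphi)\mid x\rs n=j,\ \varphi\rs n=\psi\}\qquad\text{with }n\geq N.
\]
There is an uncountable $\Xi$ whose members all have the same $k$, $N$ and $O$.

Let $O_i=\{(x,\varphi)\in O\mid\varphi(n)=i\}$. If $p,q\in\Omega_k\cap O_i$ then $\norm{t(p,n)-t(q,n)}\leq8\delta$. Indeed, if their first coordinates differ at $n$, the distance is at most $4\delta$ because $\{p,q\}\notin K_0$. If they agree at $n$, compare both with a point of $\Omega_k\cap O_i$ having the other value at $n$, which exists by density.

Choose $p_i\in\Omega_k\cap O_i$ and put $t_i=t(p_i,n)$. For every $\xi\in\Xi$ there is $q\in\Omega_{k,N,\xi}\cap O_i$. Since $(q,n)$ is good for $\xi$ and $t_i\approx t(q,n)$, we obtain \eqref{eq:relations}.
\end{proof}

The last two relations in \eqref{eq:relations} imply $t_iz_\xi^2\approx t_i$. We now use the separability of $B$ twice.

First let $b\in B$ be self-adjoint with $\norm b\leq2$. There are distinct $\xi,\zeta\in\Xi$ with $\norm{z_\xi b-z_\zeta b}\leq\delta$. Choose $i$ with $\xi(i)\neq\zeta(i)$. Then
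\[
(-1)^{\xi(i)}bt_ib\approx bz_\xi t_iz_\xi b\approx bz_\zeta t_iz_\zeta b\approx(-1)^{\zeta(i)}bt_ib .
\]
So for every such $b$ there is $i$ with $bt_ib\approx0$.

Next, since $\norm w\geq1-\delta$, we can fix $e=e_l$ with $\norm{w^*e}\geq1/2$. There are distinct $\xi,\zeta\in\Xi$ with $\norm{(z_\xi-z_\zeta)w^*e}\leq\delta$. As $c_\xi$ and $c_\zeta$ anticommute, $b=z_\xi z_\zeta+z_\zeta z_\xi$ belongs to $B$. Take $i$ with $bt_ib\approx0$. By \eqref{eq:relations} we have $t_ib\approx\pm bt_i$, so $t_ib^2\approx0$. Hence $wb^2\approx0$, and then $wb\approx0$ because $\norm{wb}^2=\norm{wb^2w^*}$. It follows that
\[
0\approx ew(z_\xi-z_\zeta)^2w^*e=ew(z_\xi^2+z_\zeta^2-b)w^*e\approx2eww^*e .
\]
The last element has norm at least $1/2$. For small $\delta$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
The algebra $M$ is a II$_1$ factor, so it has nonzero pairwise orthogonal projections $p_j$, for $j\in\bbN$. Each $p_jMp_j$ is a tracial ultraproduct of finite factors $P_n$ whose dimensions tend to infinity along the ultrafilter. We can choose $^*$-homomorphisms $\Cl_{r(n)}\to P_n$ such that, along the ultrafilter, $r(n)\to\infty$ and the trace of the image of the unit tends to $1$. They induce a unital $^*$-homomorphism $C\to p_jMp_j$. Summing over $j$ gives a $^*$-homomorphism $\ell_\infty(C)\to M$ which sends $\chi_{\{j\}}$ to $p_j$. By Proposition~\ref{prop:clifford}, $M$ does not embed into $\cQ(B)$.
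\end{proof}

Let $N_n$ be the matrix algebra $M_{2^n}\otimes\Cl_n$.

\begin{prp}\label{prop:matrix}
Assume $\OCA$. Every singular $^*$-homomorphism $\Theta\colon\prod_nN_n\to\cQ(B)$ is zero.
\end{prp}

\begin{proof}
We first show that $\Theta((p_n)_n)=0$ if the $p_n$ are projections whose normalised traces tend to $0$. Choose $n_0<n_1<\cdots$ such that, for $n_r\leq n<n_{r+1}$, there are pairwise orthogonal projections $p_{n,i}\in N_n$, for $i\in I_r$, each equivalent to $p_n$. Let $a_S$ be the image under $\Theta$ of the sequence whose $n$-th term is $\sum_{i\in S\cap I_r}p_{n,i}$ for $n_r\leq n<n_{r+1}$, and is $0$ for $n<n_0$. Proposition~\ref{prop:selector} gives a selector $S$ with $\norm{a_S}\leq1/2$. As $a_S$ is a projection equivalent to $\Theta((p_n)_n)$, both are $0$.

For $j<n$ fix pairwise orthogonal projections $q_{j,n}\in M_{2^n}$ of normalised trace $2^{-j-1}$. Given $x=(x_j)_j\in\ell_\infty(C)$, choose uniformly bounded representing sequences $(x_{j,n})_n$ and put
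\[
\Lambda(x)=\Theta\Big(\Big(\sum_{j<n}q_{j,n}\otimes x_{j,n}\Big)_n\Big).
\]
This does not depend on the representatives. Indeed, if $\lim_n\norm{x_{j,n}}=0$ for all $j$, then there are $r(n)\to\infty$ with $\max_{j<r(n)}\norm{x_{j,n}}\to0$. The terms with $j\geq r(n)$ are supported on a projection of trace at most $2^{-r(n)}$, so the first paragraph applies to them.

So $\Lambda$ is a $^*$-homomorphism. By Proposition~\ref{prop:clifford}, $\Lambda(\chi_{\{j\}})=0$ for some $j$. Since $\Theta(1)$ is a sum of $2^{j+1}$ projections equivalent to $\Lambda(\chi_{\{j\}})$, we get $\Theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}(2)]
By Theorem~\ref{thm:VY} it is enough to show that a singular $\Phi$ is zero. Write $A=A_0\otimes\cZ$, and apply Lemma~\ref{lem:blocks} to an approximate identity contained in $A_0\otimes1$. We obtain elements $b_n=b_n'\otimes1$ and a singular $\Theta$ with $\Theta((b_n)_n)=\Phi(1)$.

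Below, order zero maps are completely positive contractions that preserve orthogonality. For every $k$, the algebra $\cZ$ contains a unital copy of the dimension drop algebra $Z_{k,k+1}$ (\cite{JS}). This gives order zero maps from $M_k$ and from $M_{k+1}$ into $\cZ$ whose values at $1$ add up to $1$. Restricting the second map to two different diagonal $k\times k$ corners, we find order zero maps $\psi_n^1,\psi_n^2,\psi_n^3\colon N_n\to\cZ$ with $\sum_i\psi_n^i(1)\geq1$. Thus
\[
\Phi(1)\leq\sum_{i=1}^3\Theta\big((b_n'\otimes\psi_n^i(1))_n\big).
\]

Fix $i$. Let $\theta_n(x)=b_n'\otimes\psi_n^i(x)$ and $h_n=\theta_n(1)$. Given $0<\alpha<\beta<1$, take $(g_n)$ as in Lemma~\ref{lem:projection}. The functional calculus for order zero maps (\cite{WZ}) gives order zero maps $g_n(\theta_n)\colon N_n\to\overline{b_nAb_n}$ with $g_n(\theta_n)(1)=g_n(h_n)$. The order zero map
\[
(x_n)_n\mapsto\Theta\big((g_n(\theta_n)(x_n))_n\big)
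\]
sends $1$ to a projection, so it is a $^*$-homomorphism (\cite{WZ}). It is singular, and hence zero by Proposition~\ref{prop:matrix}. Since $(t-\beta)_+\leq g_n(t)$, we get $\norm{\Theta((h_n)_n)}\leq\beta$. As $\beta$ and $i$ were arbitrary, $\Phi(1)=0$.
\end{proof}

Some divisibility assumption is needed in Theorem~\ref{thm:nc}(2), and the absence of finite-dimensional representations of $A$ is not enough. Robert and R{\o}rdam found simple, unital, infinite-dimensional \cstar-algebras $A_n$ whose product has a character (\cite{RR}). This character descends to $\cQ(\bigoplus_nA_n)$, and it is not Borel because it restricts to a nonprincipal ultrafilter on $\bbN$. We do not know whether, under $\OCA$ and $\MA$, finite-dimensional representations of $\cQ(A)$ are the only obstruction.

\begin{thebibliography}{99}

\bibitem{Bl} B. Blackadar, \emph{Operator algebras}, Encyclopaedia of Mathematical Sciences, vol. 122, Springer, 2006.

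\bibitem{BP} L. G. Brown and G. K. Pedersen, \emph{\cstar-algebras of real rank zero}, J. Funct. Anal. \textbf{99} (1991), 131--149.

\bibitem{Dow} A. Dow, \emph{A non-trivial copy of $\beta\bbN\setminus\bbN$}, Proc. Amer. Math. Soc. \textbf{142} (2014), 2907--2913.

\bibitem{DH:Measure} A. Dow and K. P. Hart, \emph{The measure algebra does not always embed}, Fund. Math. \textbf{163} (2000), 163--176.

\bibitem{DH:Universal} A. Dow and K. P. Hart, \emph{A universal continuum of weight $\aleph$}, Trans. Amer. Math. Soc. \textbf{353} (2001), 1819--1838.

\bibitem{Fa:AQ} I. Farah, \emph{Analytic quotients}, Mem. Amer. Math. Soc. \textbf{148} (2000), no. 702.

\bibitem{Fa:Dim} I. Farah, \emph{Dimension phenomena associated with $\beta\bbN$-spaces}, Topology Appl. \textbf{125} (2002), 279--297.

\bibitem{Fa:Book} I. Farah, \emph{Combinatorial set theory of \cstar-algebras}, Springer, 2019.

\bibitem{FHV} I. Farah, I. Hirshberg, and A. Vignati, \emph{The Calkin algebra is $\aleph_1$-universal}, Israel J. Math. \textbf{237} (2020).

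\bibitem{FM} I. Farah and P. McKenney, \emph{Homeomorphisms of \v{C}ech--Stone remainders: the zero-dimensional case}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem{GJ} L. Gillman and M. Jerison, \emph{Rings of continuous functions}, Van Nostrand, 1960.

\bibitem{Ha} P. R. Halmos, \emph{Lectures on Boolean algebras}, Van Nostrand, 1963.

\bibitem{JS} X. Jiang and H. Su, \emph{On a simple unital projectionless \cstar-algebra}, Amer. J. Math. \textbf{121} (1999), 359--413.

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, 1995.

\bibitem{Ko} S. Koppelberg, \emph{Boolean algebras as unions of chains of subalgebras}, Algebra Universalis \textbf{7} (1977), 195--203.

\bibitem{MV} P. McKenney and A. Vignati, \emph{Forcing axioms and coronas of \cstar-algebras}, J. Math. Log. \textbf{21} (2021).

\bibitem{RR} L. Robert and M. R{\o}rdam, \emph{Divisibility properties for \cstar-algebras}, Proc. Lond. Math. Soc. \textbf{106} (2013), 1330--1370.

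\bibitem{Ru} W. Rudin, \emph{Homogeneity problems in the theory of \v{C}ech compactifications}, Duke Math. J. \textbf{23} (1956), 409--419.

\bibitem{Va} A. Vaccaro, \emph{Trivial endomorphisms of the Calkin algebra}, Israel J. Math. \textbf{247} (2022).

\bibitem{Ve} B. Veli\v{c}kovi\'c, \emph{OCA and automorphisms of $\mathcal P(\omega)/\mathrm{fin}$}, Topology Appl. \textbf{49} (1993), 1--13.

\bibitem{Vi} A. Vignati, \emph{Rigidity conjectures for continuous quotients}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022).

\bibitem{VY} A. Vignati and D. Yilmaz, \emph{The weak Extension Principle}, arXiv preprint, 2024.

\bibitem{VY2} A. Vignati and D. Yilmaz, \emph{The noncommutative weak Extension Principle}, arXiv:2511.03607.

\bibitem{WZ} W. Winter and J. Zacharias, \emph{Completely positive maps of order zero}, M\"unster J. Math. \textbf{2} (2009), 311--324.

\end{thebibliography}

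\end{document}
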